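\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\dv}{div}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\Kss}{\mathrm{Kss}}
\newcommand{\Kps}{\mathrm{Kps}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
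\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\fx}{\mathbf{x}}
\newcommand{\fy}{\mathbf{y}}
\newcommand{\kb}{\mathfrak{b}}

\title{Projectivity of K-moduli with real coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the K-moduli space of log Fano pairs with real coefficients, constructed by Liu and Zhou as a proper algebraic space, is a projective scheme on which the CM $\bR$-line bundle is ample. We also show that the degree of this ample class on a curve is a lower bound for the CM degree of every polarized model over the curve, and we determine when equality holds. In particular, K-semistability and K-polystability of log Fano $\bR$-pairs are characterized by the generalized Futaki invariants of all test configurations.
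\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

The ground field is $\bC$.

\section{Introduction}

K-polystable log Fano $\bQ$-pairs with fixed invariants are parametrized by a projective scheme, polarized by the CM line bundle (\cite{CP21, Pos22, XZ20, LXZ22}). Once the boundary is allowed to vary, irrational coefficients cannot be avoided, because walls for K-stability can be irrational (see \cite{LZb}). Liu and Zhou \cite{LZa} extended the theory to this case. Fix a positive integer $d$, a real number $v>0$ and a vector $\fa=(a_1,\dots,a_k)\in(0,1)^k$. They constructed a finite type Artin stack $\mM^{\Kss}_{d,v,\fa}$ of K-semistable log Fano pairs $(X,\sum_j a_jD_j)$ of dimension $d$ and volume $v$, and showed that it has a proper good moduli space $M^{\Kps}_{d,v,\fa}$ (\cite[Theorem 1.3]{LZa}). They expected this algebraic space to be projective with ample CM $\bR$-line bundle, and left the question open. Our main result settles it.

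\begin{theorem}\label{main: proj}{\rm (Proposition \ref{prop: descent}, Theorem \ref{thm: proj})}
For all $d$, $v$ and $\fa$, the CM $\bR$-line bundle on $\mM^{\Kss}_{d,v,\fa}$ descends to an ample $\bR$-line bundle $\Lambda$ on $M^{\Kps}_{d,v,\fa}$. In particular, $M^{\Kps}_{d,v,\fa}$ is a projective scheme.
\end{theorem}

Thus the K-moduli spaces in the wall crossing diagrams of \cite{LZb} are projective at irrational walls too. Theorem \ref{main: proj} does not follow from the rational case by taking a limit. A limit of ample classes is only nef, and a K-semistable pair may become unstable under every rational perturbation of its coefficients. For example, if $D\subset\mathbb{F}_1$ is a section with $D^2=1$, then the toric barycenter criterion shows that $(\mathbb{F}_1,aD)$ is K-semistable only for $a=2-\sqrt3$.

The proof for $\bQ$-pairs in \cite{XZ20} depends on reduced uniform K-stability, which was established in \cite{LXZ22}. We prove the following substitute for real coefficients. Its constant is uniform over the moduli space. An invariant divisor $D\sim_\bR-K_X-\Delta$ is called \emph{balanced} if it has weight zero for the canonical linearization (Definition \ref{def: balanced}).

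\begin{theorem}\label{main: uniform}{\rm (Theorem \ref{thm: uniform})}
There is a constant $\epsilon=\epsilon(d,v,\fa)>0$ with the following property. Let $(X,\Delta)$ be a K-polystable pair in $\mM^{\Kss}_{d,v,\fa}$ and $\bT\subset\Aut(X,\Delta)$ a maximal torus. Then $(X,\Delta+\epsilon D)$ is a K-semistable log Fano pair for every effective $\bR$-divisor $D$ that is balanced for $\bT$.
\end{theorem}

We then remove all assumptions on the special fibers and on the polarization along them.

\begin{theorem}\label{main: min}{\rm (Theorem \ref{thm: min})}
Let $g:(Y,\Delta_Y;H)\to C$ be a polarized model over a smooth projective curve with general fiber in $\mM^{\Kss}_{d,v,\fa}$ (Definition \ref{def: model}), and let $\gamma:C\to M^{\Kps}_{d,v,\fa}$ be the induced morphism. Then
$$\CM(g,H)\ \geq\ \deg\gamma^*\Lambda .$$
Equality holds if and only if $(Y,\Delta_Y)\to C$ is a family of K-semistable log Fano pairs.
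\end{theorem}

By Theorems \ref{main: proj} and \ref{main: min}, $\CM(g,H)>0$ unless all fibers are K-semistable and have the same K-polystable degeneration. Applied to test configurations, Theorem \ref{main: min} strengthens \cite[Theorem 1.1]{LZa} and proves the statement expected in \cite[Remark 3.4]{LZa}.

\begin{corollary}{\rm (Corollary \ref{cor: tc})}
A log Fano pair with real coefficients is K-semistable if and only if $\Fut\geq0$ for all its test configurations. It is K-polystable if and only if, in addition, $\Fut=0$ only for those of product type.
\end{corollary}

The plan of the proof of Theorem \ref{main: proj} is due to Codogni--Patakfalvi \cite{CP21} and Xu--Zhuang \cite{XZ20}: twist a family over a curve by a torus, bound its nef threshold by its CM degree, and apply a form of Koll\'ar's ampleness lemma \cite{Kol90}. We obtain the nef threshold from Theorem \ref{main: uniform} and a dimension count. We then pass from the irrational polarization to a line bundle by Diophantine approximation, and prove the ampleness lemma we need with Chow forms. Apsley \cite{Aps26} recently adapted \cite{XZ20} to weighted K-moduli spaces. There the CM class is also irrational, but the boundary is a $\bQ$-divisor. For $\bQ$-pairs and the trivial torus, perturbations as in Theorem \ref{main: uniform} were studied in \cite{Fuj17, ZZ19}. With rational coefficients, CM minimization for Fano families is due to Blum--Xu \cite{BX19} (see also \cite{LX14}), and its converse to Frey \cite{Fre26}. Our proof of Theorem \ref{main: min} uses basis type divisors as in \cite{BX19} and Berman's comparison of the Futaki and Ding invariants \cite{Ber16}.

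\section{Preliminaries}

A \emph{log pair} $(X,\Delta)$ is a normal variety with an effective $\bR$-divisor such that $K_X+\Delta$ is $\bR$-Cartier. It is \emph{log Fano} if it is projective and klt and $-K_X-\Delta$ is ample. Rational coefficients are allowed as a special case. A \emph{family of log Fano pairs} over a smooth base $S$ is a flat projective morphism $(X,\Delta)\to S$ from a log pair such that $\Delta$ contains no fiber and all fibers are log Fano.

Being $\bR$-Cartier is a rational linear condition. So $\Delta$ is a limit of effective $\bQ$-divisors $\Delta'$ with the same support and with $K_X+\Delta'$ $\bQ$-Cartier. We call these \emph{rational approximations} of $\Delta$.

\subsection{K-stability}

Let $(X,\Delta)$ be a log Fano pair of dimension $d$ and $E$ a prime divisor on a normal birational model $\mu:Y\to X$. We write $A_{X,\Delta}(E)$ for the log discrepancy and put
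$$S_{X,\Delta}(E):=\frac{1}{\vol(-K_X-\Delta)}\int_0^{T_{X,\Delta}(E)}\vol(-\mu^*(K_X+\Delta)-xE)\,dx,$$
where $T_{X,\Delta}(E)$ is the pseudo-effective threshold. The concavity of $\vol^{1/d}$ gives
\begin{equation}\label{eq: TS}
T_{X,\Delta}(E)\leq(d+1)S_{X,\Delta}(E).
\end{equation}
Put $\delta(X,\Delta):=\inf_EA_{X,\Delta}(E)/S_{X,\Delta}(E)$. As in \cite{LZa}, the pair is \emph{K-semistable} if $\delta(X,\Delta)\geq1$. Test configurations are normal, and one is \emph{special} if it is a family of log Fano pairs over $\bA^1$ with the anti-log canonical polarization. A K-semistable pair is \emph{K-polystable} if every special test configuration with K-semistable central fiber is of product type.

\begin{theorem}[\cite{LZa}]\label{thm: LZ}
Let $(X,\Delta)$ be a log Fano pair.
\begin{enumerate}
\item If rational approximations $\Delta'$ tend to $\Delta$, then $\delta(X,\Delta')\to\delta(X,\Delta)$.
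\item If $(X,\Delta)$ is K-semistable and $E$ induces a special test configuration with K-semistable central fiber, then $A_{X,\Delta}(E)=S_{X,\Delta}(E)$.
\item If $\delta(X,\Delta)<1$ and a torus $\bT$ acts on $(X,\Delta)$, then $\delta(X,\Delta)$ is computed by a $\bT$-invariant prime divisor over $X$. It induces a special test configuration whose central fiber has the same $\delta$-invariant.
\item In a family of log Fano pairs over a smooth base, $\min\{\delta,1\}$ is constructible and K-semistability is open.
\item If $(X,\Delta)$ is K-semistable, then it degenerates to a K-polystable pair by a special test configuration.
\end{enumerate}
\end{theorem}

In \cite{LZa}, (1) is Proposition 2.10, (2) is Proposition 2.13 with Corollary 2.14, (3) is Theorems 4.7 and 4.11, (4) is Theorems 5.2 and 5.4, and (5) is Theorem 6.3.

\begin{lemma}\label{lem: gap}
There is $\eta=\eta(d,v,\fa)\in(0,\frac12]$ with the following property. If $(X,\sum_ja_jD_j)$ is a log Fano pair of dimension $d$ and volume $v$, the $D_j$ are effective Weil divisors, and $\delta(X,\sum_ja_jD_j)>1-\eta$, then the pair is K-semistable.
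\end{lemma}

\begin{proof}
Consider all such pairs with $\delta\geq\frac12$. The varieties $X$ are bounded by \cite[Corollary 2.22]{LZa}. The $D_j$ have bounded degree, because $-K_X-\sum a_jD_j$ is ample. So the pairs occur among the fibers of finitely many families. The condition that a fiber be log Fano for the coefficients $\fa$ is constructible \cite[Propositions 3.5 and 4.1]{LZb}. After stratifying the bases and discarding some strata, we obtain finitely many families of log Fano pairs over smooth bases, as in the first paragraph of the proof of \cite[Theorem 5.7]{LZa}. By Theorem \ref{thm: LZ}(4), $\min\{\delta,1\}$ takes finitely many values on them.
\end{proof}

\subsection{The moduli stack}\label{subsec: stack}

From now on $\mM:=\mM^{\Kss}_{d,v,\fa}$ and $M:=M^{\Kps}_{d,v,\fa}$. The $\bC$-points of $\mM$ are the tuples $(X,D_1,\dots,D_k)$ such that the $D_j$ are effective Weil divisors and $(X,\sum a_jD_j)$ is K-semistable log Fano of dimension $d$ and volume $v$. (For the finite coefficient set in \cite{LZa} we take all sums $\sum n_ja_j\in(0,1)$ with integers $n_j\geq0$.) We write $\Delta(\fx):=\sum x_jD_j$ and $\Delta:=\Delta(\fa)$.

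\begin{theorem}[{\cite[Section 5.3, Theorems 6.2, 8.2 and 8.5]{LZa}}]\label{thm: stack}
The stack $\mM$ has the following properties.
\begin{enumerate}
\item It is a finite disjoint union of quotients of finite type schemes by projective linear groups, and $\mM\to M$ is a good moduli space with $M$ proper.
\item It is $\Theta$-reductive, and a family in $\mM$ over a punctured smooth curve extends over the puncture after a finite base change.
\item There is a rational polytope $P\subset\bR^k_{>0}$, containing $\fa$ in its relative interior, such that for $\fx\in P$ and every family $X\to S$ in $\mM$, the divisor $-K_{X/S}-\Delta(\fx)$ is $\bR$-Cartier and the fibers of $(X,\Delta(\fx))$ are log Fano.
\item Over a smooth base, every family of log Fano pairs $(X,\sum a_jD_j)\to S$ with fibers in $\mM(\bC)$ belongs to $\mM(S)$.
\end{enumerate}
\end{theorem}

Let $\fa_1,\dots,\fa_l$ be the vertices of $P$. Write $\fa=\sum c_i\fa_i$ with $c_i>0$ and $\sum c_i=1$. For a family in $\mM$ put
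$$L_i:=-K_{X/S}-\Delta(\fa_i),\qquad L:=-K_{X/S}-\Delta=\sum_ic_iL_i .$$
We fix a positive integer $r$ such that each $rL_i$ is a relatively very ample line bundle on the universal family.

\subsection{Semipositivity}

By a \emph{fibration} we mean a flat projective morphism $f:X\to C$ onto a smooth projective curve with normal connected fibers of dimension $d$. We denote a fiber by $F$. For a vector bundle $\mE$ on $C$, let $\mu_{\min}(\mE)$ be the least slope of a nonzero quotient bundle. Recall that $\mu_{\min}(\mE^{\otimes n})=n\mu_{\min}(\mE)$, and that $\mO_{\bP(\mE)}(1)-\mu_{\min}(\mE)F$ is nef \cite[Section 6.4]{Laz04}. The next lemma is standard for $\bQ$-divisors (cf.\ \cite{CP21}), and Viehweg's fiber product argument applies to $\bR$-divisors as well.

\begin{lemma}\label{lem: semipos}
Let $f:X\to C$ be a fibration and $(X,B)$ a log pair with klt general fiber.
\begin{enumerate}
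\item If $\mA$ is a line bundle, $s\in\bR$, and $\mA-K_{X/C}-B+sF$ is nef and $f$-ample, then $\mu_{\min}(f_*\mA)\geq-s$.
\item If $B$ is a $\bQ$-divisor and $K_{X/C}+B$ is $f$-ample, then $K_{X/C}+B$ is nef.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f_n:X_n\to C$ be the $n$-fold fiber product, which is normal. Let $B_n$ and $\mA_n$ be the sums of the pullbacks of $B$ and $\mA$. The multiplier ideal $\mathcal J$ of $(X_n,B_n)$ is trivial near a general fiber. Take a divisor $\mathfrak e$ on $C$ of degree $\deg K_C+\lceil ns\rceil+2$. For $t\in C$ the class $\mA_n+f_n^*(\mathfrak e-t)-K_{X_n}-B_n$ is ample. Nadel vanishing \cite[Theorem 3.4.2]{Fno17a} gives $H^1(X_n,\mathcal J\otimes\mA_n(f_n^*(\mathfrak e-t)))=0$. Hence all sections of $\mA_n(f_n^*\mathfrak e)$ on a general fiber extend to $X_n$, that is, $(f_*\mA)^{\otimes n}(\mathfrak e)$ is generically globally generated. Thus $n\mu_{\min}(f_*\mA)+\deg\mathfrak e\geq0$. Let $n\to\infty$.

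(2) Put $G:=K_{X/C}+B$ and let $s$ be the least real number such that $G+sF$ is nef. Choose $m\geq2$ with $mG$ Cartier and $f$-very ample. By (1), $\mu_{\min}(f_*\mO_X(mG))\geq-(m-1)s$, so $mG+(m-1)sF$ is nef. Hence $\frac{m-1}{m}s\geq s$, that is, $s\leq0$.
\end{proof}

\begin{proposition}\label{prop: nonneg}
Let $f:X\to C$ be a fibration and $(X,B)$ a log pair with $-K_{X/C}-B$ $f$-ample. Suppose that some fiber $X_t$ is not contained in the support of $B$ and that $(X_t,B_t)$ is a K-semistable log Fano pair. Then $(-K_{X/C}-B)^{d+1}\leq0$.
\end{proposition}

\begin{proof}
For a $\bQ$-divisor $B$, the general fiber is K-semistable by openness, and the statement is \cite[Theorem 1.8]{CP21}. In general, let $B'$ be a rational approximation of $B$. Put $L':=-K_{X/C}-B'$ and $\delta':=\min\{1,\delta(X_t,B'_t)\}$. Fix an integer $b$ such that $L'+bF$ is ample for all $B'$ close to $B$. By \cite[Theorems 1.2 and 1.8]{LXZ22}, $\delta'$ is rational and there is an effective $H_t\sim_\bQ L'_t$ such that $(X_t,B'_t+(1-\delta')H_t)$ is K-semistable. By Serre vanishing, $H_t$ is the restriction of an effective $H\sim_\bQ L'+bF$. The rational case, applied to $B'+(1-\delta')H$, gives $(\delta'L'-(1-\delta')bF)^{d+1}\leq0$. As $B'\to B$ we have $\delta'\to1$ by Theorem \ref{thm: LZ}(1).
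\end{proof}

\subsection{The CM $\bR$-line bundle}

The Deligne pairings $\langle rL_{i_0},\dots,rL_{i_d}\rangle$ are line bundles on $\mM$. Extending the pairing multilinearly, we define the \emph{CM $\bR$-line bundle}
$$\lambda:=-\frac{1}{(d+1)v}\langle L,\dots,L\rangle\in\Pic(\mM)\otimes\bR .$$
For a family $f\in\mM(C)$ over a smooth projective curve, its degree is
$$\CM(f):=-\frac{L^{d+1}}{(d+1)v}.$$
By Proposition \ref{prop: nonneg}, $\CM(f)\geq0$.

\begin{proposition}\label{prop: descent}
There is a unique $\Lambda\in\Pic(M)\otimes\bR$ whose pullback to $\mM$ is $\lambda$.
\end{proposition}

\begin{proof}
Let $V\subset\Pic(\mM)\otimes\bQ$ be the finite dimensional space spanned by the Deligne pairings above. A point $x\in\mM(\bC)$ and a one parameter subgroup $\rho$ of $\Aut(x)$ give a weight map $V\to\bQ$. Let $V_0$ be the common kernel of these maps. Up to a fixed sign, the weight is the degree along $\bP^1\to B\bG_m\to\mM$, where the first arrow is given by $\mO(1)$. The degree of $\lambda$ is non-negative for both $\rho$ and $\rho^{-1}$, so its weight is zero. Therefore $\lambda\in V_0\otimes\bR$.

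If the class of a line bundle lies in $V_0$, then the identity component of each $\Aut(x)$ acts trivially on its fiber. The number of components of $\Aut(x)$ is bounded, as $\mM$ is of finite type. So all stabilizers act trivially on some power of the line bundle, and this power descends to $M$ by \cite[Theorem 10.3]{Alp13}. The same theorem shows that $\Pic(M)\to\Pic(\mM)$ is injective.
\end{proof}

\section{Uniform K-polystability}

In this section we prove Theorem \ref{main: uniform}.

Let a torus $\bT$ act faithfully on a log pair $(X,\Delta)$. Let $N$ be its lattice of one parameter subgroups and $N^\vee$ its character lattice. Since $X$ is equivariantly birational to a product $\bT\times Y$, it has a nonzero $\bT$-invariant rational top form $\omega$. We take $K_X:=\dv(\omega)$. An \emph{eigenfunction} of weight $\alpha\in N^\vee$ is an $h\in\bC(X)^*$ with $h(s\cdot x)=\alpha(s)h(x)$ for $s\in\bT$. An \emph{$\bR$-eigenfunction} is a formal product $h=\prod h_i^{b_i}$ of eigenfunctions with real exponents. Its divisor and its weight in $N^\vee_\bR$ are defined by linearity.

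\begin{definition}\label{def: balanced}
An $\bR$-divisor $D$ on $X$ is \emph{balanced} if $D=-K_X-\Delta+\dv(h)$ for an $\bR$-eigenfunction $h$ of weight $0$. This does not depend on the choice of $\omega$.
\end{definition}

A non-trivial one parameter subgroup $\rho$ of $\Aut(X,\Delta)$ defines a divisorial valuation $\wt_\rho(h):=\ord_{s=0}h(\rho(s)\cdot x)$, where $x$ is a general point.

\begin{lemma}\label{lem: weight}
For $0\neq\xi\in N$ and an $\bR$-eigenfunction $h$ of weight $\alpha$, we have
$$\wt_\xi(-K_X-\Delta+\dv(h))=A_{X,\Delta}(\wt_\xi)+\langle\alpha,\xi\rangle .$$
\end{lemma}

\begin{proof}
Clearly $\wt_\xi(\dv(h))=\langle\alpha,\xi\rangle$. We may assume that $\xi$ is primitive. Then $X$ is $\xi$-equivariantly birational to some $\bA^1_s\times Y'$, and $\wt_\xi=\ord_E$ for $E=\{0\}\times Y'$. By invariance, $\omega=\frac{ds}{s}\wedge\omega'$ with $\omega'$ a rational top form on $Y'$. So $\ord_E(\omega)=-1$ and $A_{X,\Delta}(E)=1+\ord_E(\omega)-\ord_E(K_X+\Delta)=\ord_E(-K_X-\Delta)$.
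\end{proof}

For the rest of the paper we fix $\epsilon:=\eta/(d+2)$, with $\eta$ as in Lemma \ref{lem: gap}.

\begin{theorem}\label{thm: uniform}
Let $(X,\Delta)\in\mM(\bC)$ be K-polystable and let $\bT$ be a maximal torus of $\Aut(X,\Delta)$. If $D$ is effective and balanced, then $(X,\Delta+\epsilon D)$ is a K-semistable log Fano pair.
\end{theorem}

\begin{proof}
For each prime divisor $E$ over $X$, \eqref{eq: TS} gives $\ord_E(D)\leq(d+1)A_{X,\Delta}(E)$. Also $S_{X,\Delta+\epsilon D}=(1-\epsilon)S_{X,\Delta}$. So $(X,\Delta+\epsilon D)$ is log Fano, and $\delta':=\delta(X,\Delta+\epsilon D)$ satisfies
$$(1-\epsilon)\delta'\geq1-(d+1)\epsilon>1-\eta .$$
Suppose that $\delta'<1$. By Theorem \ref{thm: LZ}(3), a $\bT$-invariant divisor $E$ computes $\delta'$ and induces a special test configuration $(\mX,\Delta_\tc+\epsilon\mD)$ whose central fiber $(X_0,\Delta_0+\epsilon D_0)$ has $\delta$-invariant $\delta'$.

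Since $X_0$ is an irreducible principal divisor on $\mX$, we have $\mD\sim_\bR-K_\mX-\Delta_\tc$. Hence $(\mX,\Delta_\tc)$ is a special test configuration of $(X,\Delta)$. From $A_{X_0,\Delta_0}\geq A_{X_0,\Delta_0+\epsilon D_0}$ and $S_{X_0,\Delta_0+\epsilon D_0}=(1-\epsilon)S_{X_0,\Delta_0}$ we get
$$\delta(X_0,\Delta_0)\geq(1-\epsilon)\delta'>1-\eta .$$
By Lemma \ref{lem: gap}, $(X_0,\Delta_0)$ is K-semistable. Theorem \ref{thm: LZ}(2) gives $A_{X,\Delta}(E)=S_{X,\Delta}(E)$. By K-polystability, $(\mX,\Delta_\tc)$ is of product type. So $\ord_E$ is proportional to $\wt_\rho$ for a one parameter subgroup $\rho$ of the linear algebraic group $G:=\Aut(X,\Delta)^\circ$.

Let $G_E\subset G$ be the stabilizer of $\ord_E$. It is closed, since it is the stabilizer of the filtration induced by $E$ on the section ring of an ample $G$-linearized line bundle. It contains $\rho$, and it has $\bT$ as a maximal torus. Thus some conjugate $\xi$ of $\rho$ under $G_E$ lies in $N$, and $\wt_\xi=\wt_\rho$. Since $D$ is balanced, Lemma \ref{lem: weight} gives $\ord_E(D)=A_{X,\Delta}(E)$. Therefore
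$$\delta'=\frac{A_{X,\Delta+\epsilon D}(E)}{S_{X,\Delta+\epsilon D}(E)}=\frac{(1-\epsilon)A_{X,\Delta}(E)}{(1-\epsilon)S_{X,\Delta}(E)}=1,$$
a contradiction.
\end{proof}

\section{Nef thresholds}

In this section $C$ is a smooth projective curve, $f:(X,\Delta)\to C$ belongs to $\mM(C)$, and $F=X_p$ for a fixed $p\in C$. We bound the nef threshold of $L$ by the CM degree, after modifying the family. The intermediate quantity is
$$\tau(f):=\sup\{u\in\bR\mid L-uF\text{ is big}\}.$$
Since $L+bF$ is ample for $b\gg0$, the class $L-uF$ is not pseudo-effective for $u>\tau(f)$.

\subsection{From the pseudo-effective threshold to the nef threshold}

Put $\kappa_d:=4(5d+5)^d$.

\begin{proposition}\label{prop: nef}
If $\sigma>\max\{\CM(f),\tau(f)\}$, then $L+\kappa_d\sigma F$ is nef.
\end{proposition}

\begin{proof}
We have $\sigma>0$, and we may assume that $\sigma$ is rational. Put $e:=5d+5$ and $u:=2e^d\sigma$. Let $\Delta'$ be a rational approximation of $\Delta$, let $L':=-K_{X/C}-\Delta'$, and let $v':=L'^d\cdot F$. For sufficiently divisible $m$, let $\mE_m\subset f_*\mO_X(m(L'+uF))$ be the subsheaf generated by global sections. Fix a very general $t\in C$, so that for all $\Delta'$ and $m$ the image $V_m$ of
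$$H^0(X,m(L'+uF))\to H^0(X_t,mL'_t)$$
has dimension equal to the rank of $\mE_m$. For $\Delta'$ close to $\Delta$, the divisor $L'$ is $f$-ample, $L'-\sigma F$ is not pseudo-effective, $L'^{d+1}>-(d+1)v'\sigma$, and $\delta(X_t,\Delta'_t)>\frac12$.

Since $H^0(C,\mE_m(-m(u+\sigma)p))=0$, we have
$$h^0(X,m(L'+uF))=h^0(C,\mE_m)\leq m(u+\sigma)\dim V_m .$$
For large $m$, relative Serre vanishing gives $H^i(X,m(L'+uF))=0$ for $i\geq2$. Hence
$$h^0(X,m(L'+uF))\geq\chi(X,m(L'+uF))\geq(u-\sigma)\frac{v'm^{d+1}}{d!}+O(m^d).$$
As $\frac{u-\sigma}{u+\sigma}>1-e^{-d}$, we can fix a large and sufficiently divisible $m$ with
\begin{equation}\label{eq: count}
\dim V_m+h^0(X_t,\tfrac me L'_t)>h^0(X_t,mL'_t).
\end{equation}

Let $E$ be any prime divisor over $X_t$. Choose $s\in H^0(X_t,(m-\frac me)L'_t)$ with $\ord_E(s)=0$. By \eqref{eq: count}, $V_m$ contains a nonzero section $ss'$ with $s'\in H^0(X_t,\frac meL'_t)$. By \eqref{eq: TS},
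$$\ord_E(ss')\leq\frac meT_{X_t,\Delta'_t}(E)\leq\frac{2(d+1)m}{e}A_{X_t,\Delta'_t}(E)=\frac{2m}{5}A_{X_t,\Delta'_t}(E).$$
So the base ideal of $V_m$ has log canonical threshold at least $\frac5{2m}$. For a general $D\in|m(L'+uF)|$, the pair $(X_t,\Delta'_t+\frac2mD_t)$ is therefore klt. By inversion of adjunction, the general fiber of $(X,\Delta'+\frac2mD)$ is klt. Lemma \ref{lem: semipos}(2) shows that
$$K_{X/C}+\Delta'+\tfrac2mD\sim_\bQ L'+2uF$$
is nef. Let $\Delta'\to\Delta$ and note that $2u=\kappa_d\sigma$.
\end{proof}

\subsection{Twisting}

The twist used in Step 3 below was introduced in \cite{XZ20}.

\begin{proposition}\label{prop: twist}
Suppose that a torus $\bT$ acts fiberwise on $f$, and that a general fiber is K-polystable with maximal torus $\bT$. Let $\sigma>\CM(f)/\epsilon$. Then there are a finite cover $C'\to C$ of smooth projective curves, of some degree $n$, and a family $f'\in\mM(C')$ such that:
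\begin{enumerate}
\item $f'$ is isomorphic to the pullback of $f$ over a dense open subset of $C'$;
\item $\CM(f')=n\CM(f)$ and $\tau(f')<n\sigma$.
\end{enumerate}
In particular, on the total space of $f'$ the class $L+n\kappa_d\sigma F$ is nef.
\end{proposition}

\begin{proof}
Take $K_{X/C}$ to be the divisor of a $\bT$-invariant rational relative top form $\omega$, so that $L$ and the $L_i$ are $\bT$-invariant divisors. Let $Q\subset N^\vee_\bR\times\bR$ be the set of $(\alpha,u)$ such that
$$L-uF+\dv(h)\geq0$$
for some $\bR$-eigenfunction $h$ of weight $\alpha$. This set is convex, and
\begin{equation}\label{eq: tau}
\tau(f)=\sup\{u\mid(\alpha,u)\in Q\}.
\end{equation}
Indeed, if $L-uF$ is big, then some $H^0(X,\lfloor m(L-uF)\rfloor)$ is a nonzero $\bT$-module and so contains an eigenfunction. The other inequality is clear. Let $\Pi$ be the projection of $Q$ to $N^\vee_\bR$. Then $\psi(\alpha):=\sup\{u\mid(\alpha,u)\in Q\}$ is a finite concave function on $\Pi$.

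\medskip
\textbf{Step 1}. \textit{We show that $\psi(0)<\sigma$.}
Let $D=L-uF+\dv(h)\geq0$ with $h$ of weight $0$. For general $t$ the divisor $D_t$ is balanced, so $(X_t,\Delta_t+\epsilon D_t)$ is K-semistable by Theorem \ref{thm: uniform}. Proposition \ref{prop: nonneg}, applied to $\Delta+\epsilon D$, gives
$$0\geq\bigl((1-\epsilon)L+\epsilon uF\bigr)^{d+1}=(d+1)v(1-\epsilon)^d\bigl(\epsilon u-(1-\epsilon)\CM(f)\bigr).$$
Thus $\psi(0)\leq\CM(f)/\epsilon<\sigma$.

\medskip
\textbf{Step 2}. \textit{We find $\xi\in N_\bQ$ with $\sup_{(\alpha,u)\in Q}(u+\langle\alpha,\xi\rangle)<\sigma$.}
For $0\neq\zeta\in N$, the valuation $\wt_\zeta$ is trivial on $\bC(C)$. So Lemma \ref{lem: weight} gives $\langle\alpha,\zeta\rangle\geq-A_{X,\Delta}(\wt_\zeta)$ for all $\alpha\in\Pi$. Hence $\Pi$ is bounded.

Choose an integer $b$ such that every $rL_i+bF$ is base point free. Let $\Pi_i$ be the convex hull of the weights of $H^0(X,rL_i+bF)\subset\bC(X)$, a lattice polytope. For each $\zeta\neq0$, some eigenfunction $h$ in this space satisfies $\wt_\zeta(rL_i+bF+\dv(h))=0$. By Lemma \ref{lem: weight}, its weight $\alpha$ satisfies $\langle\alpha,\zeta\rangle=-rA_{X,\Delta(\fa_i)}(\wt_\zeta)<0$. So $0$ is an interior point of each $\Pi_i$, and therefore of $\Pi\supset\frac1r\sum c_i\Pi_i$.

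By concavity, there is $\xi_0\in N_\bR$ with $\psi(\alpha)+\langle\alpha,\xi_0\rangle\leq\psi(0)$ on $\Pi$. Since $\Pi$ is bounded and $\psi(0)<\sigma$, any rational $\xi$ close to $\xi_0$ has the required property.

\medskip
\textbf{Step 3}. \textit{We construct $f'$.}
Choose a cover $C'\to C$ whose degree $n$ satisfies $n\xi\in N$, and a point $p'$ over $p$. Let $\nu:X'':=X\times_CC'\to X$ be the projection. Define $Q''$ like $Q$, using $\nu^*\omega$ and the fiber $F'$ over $p'$. Suppose $\nu^*L-uF'+\dv(h)\geq0$ with $h$ of weight $\alpha$. Pushing forward gives $nL-uF+\dv(\mathrm{Nm}\,h)\geq0$, and the norm $\mathrm{Nm}\,h$ has weight $n\alpha$. So $(\alpha,u/n)\in Q$, and
\begin{equation}\label{eq: Q}
\sup_{(\alpha,u)\in Q''}(u+\langle\alpha,n\xi\rangle)<n\sigma .
\end{equation}

Take a neighborhood $U$ of $p'$ and $z\in\mO(U)$ with divisor $p'$. Glue $X''_U$ to $X''_{C'\setminus p'}$ along the automorphism $x\mapsto(n\xi)(z)\cdot x$ over $U\setminus p'$. The result is a family $f'\in\mM(C')$ with a fiberwise $\bT$-action, and it satisfies (1). It induces the same morphism $C'\to M$ as $X''$, so $\CM(f')=n\CM(f)$ by Proposition \ref{prop: descent}. The gluing map preserves $\nu^*\omega$ and the boundary, and it multiplies an eigenfunction of weight $\alpha$ by $z^{\langle\alpha,n\xi\rangle}$. Hence the analogue of $Q$ for $f'$ is $\{(\alpha,u+\langle\alpha,n\xi\rangle)\mid(\alpha,u)\in Q''\}$. Now \eqref{eq: tau} and \eqref{eq: Q} give $\tau(f')<n\sigma$. Since also $\CM(f')<n\sigma$, the last assertion follows from Proposition \ref{prop: nef}.
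\end{proof}

\section{Projectivity of K-moduli}

In this section we prove Theorem \ref{main: proj}. We will show that, on a curve, the degree of a rational function on the moduli space is at most a constant times the CM degree.

\subsection{An integral polarization}

The class $L$ need not be proportional to a line bundle, so we first transfer its positivity to one. By Dirichlet's approximation theorem there are integers $n\geq1$ and $n_1,\dots,n_l$ with $|n_i-nc_i|<c_i/r$ for all $i$. Then $n_i>0$ and $\sum n_i=n$. Put
$$q:=rn,\qquad \mA:=\sum_in_i\,rL_i,\qquad c_i':=c_i+r(nc_i-n_i),\qquad\fy:=\sum_ic'_i\fa_i .$$
Then $\mA$ is a relatively very ample line bundle on the universal family. Since $c_i'>0$ and $\sum c_i'=1$, we have $\fy\in P$. Since $\sum c'_iL_i=(q+1)L-\mA$, we have
\begin{equation}\label{eq: A}
\mA=K_{X/S}+\Delta(\fy)+(q+1)L .
\end{equation}
We keep $\mA$, $q$ and $\fy$ fixed.

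\begin{proposition}\label{prop: height}
There is a constant $c=c(d,v,\fa)$ with the following property. Let $f\in\mM(C)$ be a family over a smooth projective curve such that $L+\theta F$ is nef, where $\theta\geq0$. Put $s:=(q+1)\theta$. Then $\mu_{\min}(f_*\mA)\geq-s$ and
$$(\mA+sF)^{d+1}+\sum_{j=1}^k(\mA+sF)^d\cdot D_j\leq c\,\theta .$$
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq: A} and Lemma \ref{lem: semipos}(1). It implies that $\mA+sF$ is nef. For Weil $\bR$-divisors on $X$, write $B\preceq B'$ if $B'-B$ has non-negative intersection with every product of $d$ nef classes. Put $G:=L+2\theta F$, which is nef. Fix $b\geq1$ with $(b+1)c_1\geq(d+1)r$. We claim that
\begin{equation}\label{eq: boundary}
\Delta\preceq bG .
\end{equation}

Let $\mu:Y\to X$ be a resolution and $Y_t$ a general fiber. The Cartier divisor $\mu^*(rL_1)|_{Y_t}$ is nef and big. By Kawamata--Viehweg vanishing, $h^0(Y_t,K_{Y_t}+j\mu^*(rL_1))$ is a polynomial of degree $d$ in $j\geq1$, so it is nonzero for some $1\leq j\leq d+1$. Hence $K_{Y_t}+(b+1)\mu^*L|_{Y_t}$ is pseudo-effective. Let $B$ be an effective $\bQ$-divisor on $Y$ such that $(Y,B)$ is klt and $B-(b+1)\mu^*(L+\theta F)$ is ample. Since $L+\theta F$ is nef, this ample class can be taken arbitrarily small. For sufficiently divisible $m$, the bundle $(f\mu)_*\mO_Y(m(K_{Y/C}+B))$ is nonzero, and it is nef by the weak positivity theorem \cite[Theorem 1.1]{Fno17b}. Thus $K_{Y/C}+B$ is pseudo-effective. Passing to the limit and pushing forward, we obtain
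$$0\preceq K_{X/C}+(b+1)(L+\theta F)=bL+(b+1)\theta F-\Delta\preceq bG-\Delta .$$
This proves \eqref{eq: boundary}.

Choose $\kappa$, depending only on $\fa$ and $\fy$, with $\Delta(\fy)\leq\kappa\Delta$ and $\sum D_j\leq\kappa\Delta$. Then $\sum D_j\preceq\kappa bG$, and by \eqref{eq: A},
$$\mA+sF=qL+(q+1)\theta F+\Delta(\fy)-\Delta\preceq(q+\kappa b)G .$$
Replacing one factor at a time, we see that the sum in the statement is at most $2(q+\kappa b)^{d+1}G^{d+1}$. Finally $G^{d+1}\leq2(d+1)v\theta$, because $L^{d+1}\leq0$.
\end{proof}

\subsection{Families with a torus action}

\begin{lemma}\label{lem: extend}
Let $C$ be a smooth projective curve. Consider a family in $\mM$ over a dense open subset of $C$, with a fiberwise action of a torus $\bT$. After a finite base change, it extends to a family in $\mM(C)$ with a fiberwise $\bT$-action.
\end{lemma}

\begin{proof}
By Theorem \ref{thm: stack}(2), the family extends after a finite Galois base change. It remains to modify it at each of the finitely many points where the action is not yet defined. Let $R$ be the local ring at such a point and $K:=\bC(C)$. Choose $\xi\in N$ taking distinct values on the distinct weights of $H^0(X_K,\mA)$. The product test configuration of $X_K$ given by $\xi$ and the family over $R$ define a map $\Theta_R\setminus0\to\mM$, where $\Theta_R=[\bA^1_R/\bG_m]$. By $\Theta$-reductivity it extends to $\Theta_R$. Its restriction to $B\bG_{m,R}$ is a family $X'$ over $R$ with a $\bG_m$-action, whose generic fiber is $X_K$ with the action of $\xi$.

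The lattice $H^0(X',\mA)\subset H^0(X_K,\mA)$ is graded by the weights of $\xi$, hence by the weights of $\bT$. So $\bT$ acts on $\bP(H^0(X',\mA))$. It preserves $X'$ and its boundary divisors, because they are the closures of their generic fibers. We spread $X'$ out and glue it in.
\end{proof}

\begin{lemma}\label{lem: U}
Let $Z\subset M$ be an integral closed subspace. There are a smooth variety $U$ and a family in $\mM(U)$ with a fiberwise action of a torus $\bT$, such that $U\to M$ is dominant and generically finite onto $Z$, and every fiber is K-polystable with maximal torus $\bT$.
\end{lemma}

\begin{proof}
Let $\mM_i\subset\mM\times_MZ$ be the closed locus where the automorphism group has dimension at least $i$. Its image $Z_i\subset Z$ is closed \cite[Theorem 4.16]{Alp13}. Let $i$ be maximal with $Z_i=Z$. Let $x\in\mM_i(\bC)$ lie over $Z\setminus Z_{i+1}$. The K-polystable degeneration of $x$ lies in the closure of $x$ and over the same point of $Z$. If it were not isomorphic to $x$, its automorphism group would have larger dimension, which is impossible. So $x$ is K-polystable.

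Choose a point of $\mM_i$ over the generic point of $Z$ with values in $\overline{\bC(Z)}$, and a maximal torus of its automorphism group. They are defined, and the torus is split, over a finite extension of $\bC(Z)$. Spread them out over a variety $U$. After shrinking, $U$ is smooth, it lies over $Z\setminus Z_{i+1}$, and the torus is maximal in every fiber. The last point holds because a torus is maximal exactly when its connected centralizer is unipotent modulo the torus, and this condition spreads out.
\end{proof}

\subsection{Ampleness of the CM $\bR$-line bundle}

We use the following property of Chow forms (see \cite[Section 1]{Zha96}). Let $\mE$ be a vector bundle on a smooth projective curve $C$. Let $Y\subset\bP(\mE)$ be an effective cycle of dimension $e+1$ whose components dominate $C$ and whose fibers have degree $m$. Then the Chow forms of the fibers define a line bundle quotient
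\begin{equation}\label{eq: chow}
(\Sym^m\mE)^{\otimes(e+1)}\to\mN_Y,\qquad\deg\mN_Y=\mO(1)^{e+1}\cdot Y .
\end{equation}

\begin{theorem}\label{thm: proj}
The $\bR$-line bundle $\Lambda$ is ample, and $M$ is a projective scheme.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.6]{FM23}, an $\bR$-line bundle on a proper algebraic space is ample, that is, a positive combination of ample line bundles, if its top self-intersection on every positive dimensional integral closed subspace is positive. Fix such a subspace $Z\subset M$.

\medskip
\textbf{Step 1}. \textit{We reduce the theorem to a degree bound for rational functions.}
Every curve in $M$ lifts to $\mM$ after a finite cover, by Theorem \ref{thm: stack}(2). So $\Lambda$ is nef. Take $U$ as in Lemma \ref{lem: U} and a transcendence basis $\phi_1,\dots,\phi_{\dim Z}$ of $\bC(Z)$. After shrinking $U$, the $\phi_i$ are regular along its image, and $U$ has a smooth projective compactification $B$ on which both $B\to Z$ and $\Phi=(\phi_i):B\to(\bP^1)^{\dim Z}$ are morphisms.

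We claim that, after shrinking $U$ again, there is for each $\phi=\phi_i$ a constant $c_\phi>0$ such that
\begin{equation}\label{eq: degree}
\deg(\phi\circ\gamma)\leq c_\phi\deg\gamma^*\Lambda
\end{equation}
for every morphism $\gamma:C\to B$ from a smooth projective curve whose image meets $U$. Granting this, $(\sum_i c_{\phi_i})\Lambda|_B-\Phi^*\mO(1,\dots,1)$ has non-negative degree on every covering family of curves. It is therefore pseudo-effective \cite{BDPP13}. Since $\Phi$ is generically finite, $\Lambda|_B$ is big. It is also nef, so $\Lambda^{\dim Z}\cdot Z>0$.

\medskip
\textbf{Step 2}. \textit{We express $\phi$ in terms of Chow forms.}
Put $Y_0:=X$ and $Y_j:=D_j$ for $j\geq1$, omitting the $D_j$ that are zero. Let $e_j$ and $m_j$ be the dimension and the $\mA$-degree of the fibers of $Y_j\to U$, and let $\rho:=h^0(X_u,\mA)$ for $u\in U$. Put
$$V:=\bigotimes_j(\Sym^{m_j}\bC^\rho)^{\otimes(e_j+1)},\qquad w:=\sum_jm_j(e_j+1).$$
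The $\GL_\rho$-module $V$ is a direct summand of $(\bC^\rho)^{\otimes w}$. Let $\widetilde U\to U$ be the bundle of bases of $H^0(X_u,\mA)$. The tensor product of the Chow forms of the $Y_{j,u}$ defines a $\GL_\rho$-equivariant morphism $\chi:\widetilde U\to\bP(V)$ to the space of one dimensional quotients of $V$. Let $\Sigma$ be the closure of its image and $R=\bigoplus R_m$ the homogeneous coordinate ring of $\Sigma$.

A Chow form determines its cycle. So two points of $\widetilde U$ with the same image under $\chi$ have the same image in $Z$. Hence the pullback of $\phi$ to $\widetilde U$ equals $\chi^*\bar\phi$ for a $\GL_\rho$-invariant rational function $\bar\phi$ on $\Sigma$. Choose $m\geq1$ such that
$$J:=\{g\in R_m\mid\bar\phi g\in R_m\}$$
is nonzero. Then $J$ is a $\GL_\rho$-submodule of $R_m$, so it is a direct summand of $(\bC^\rho)^{\otimes mw}$. It has two equivariant maps to $R_m$, namely the inclusion and multiplication by $\bar\phi$. The common zero locus of $J$ is a proper invariant closed subset of $\Sigma$. We shrink $U$ so that $\chi(\widetilde U)$ avoids it.

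\medskip
\textbf{Step 3}. \textit{We prove \eqref{eq: degree}.}
Both sides of \eqref{eq: degree} scale in the same way under finite covers of $C$. By Lemma \ref{lem: extend}, we may therefore assume that the family over $\gamma^{-1}(U)$ extends to $C$ with its $\bT$-action. Its CM degree is $\deg\gamma^*\Lambda$. Let $\sigma>\deg\gamma^*\Lambda/\epsilon$, and take $f'\in\mM(C')$ and $n$ as in Proposition \ref{prop: twist}. Apply Proposition \ref{prop: height} to $f'$ with $\theta=n\kappa_d\sigma$ and $s=(q+1)\theta$. Put $\mE:=f'_*\mA$, and write $V(\mE)$, $R_m(\mE)$, $J(\mE)$ for the associated bundles. By \eqref{eq: chow} we have a line bundle quotient $V(\mE)\to\mN$ with
$$\deg\mN+ws=\sum_j(\mA+sF)^{e_j+1}\cdot Y_j\leq c\,\theta .$$

Over a dense open subset of $C'$, the family $f'$ is pulled back from $U$. So $\Sym^mV(\mE)\to\mN^{\otimes m}$ factors through $R_m(\mE)$. The two maps of Step 2 give
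$$\iota,\iota':J(\mE)\to\mN^{\otimes m},\qquad\iota\neq0,\qquad\iota'=\phi'\cdot\iota,$$
where $\phi'$ is the pullback of $\phi$ to $C'$. Write the image of $\iota$ as $\mN^{\otimes m}(-\mathfrak d)$ with $\mathfrak d\geq0$. Since $\iota'$ is regular, $\mathfrak d$ contains the polar divisor of $\phi'$. On the other hand, $J(\mE)$ is a direct summand of $\mE^{\otimes mw}$, so
$$m\deg\mN-\deg\mathfrak d\geq\mu_{\min}(J(\mE))\geq-mws .$$
Consequently
$$n\deg(\phi\circ\gamma)=\deg\phi'\leq\deg\mathfrak d\leq m(\deg\mN+ws)\leq mc\,n\kappa_d\sigma .$$
Divide by $n$ and let $\sigma$ decrease to $\deg\gamma^*\Lambda/\epsilon$. This gives \eqref{eq: degree} with $c_\phi=mc\kappa_d/\epsilon$.
\end{proof}

\section{Minimizing the CM degree}

In this section we prove Theorem \ref{main: min}. Throughout, $C$ is a smooth projective curve.

\begin{definition}\label{def: model}
A \emph{polarized model} $g:(Y,\Delta_Y;H)\to C$ consists of a surjective projective morphism from a normal variety, an effective $\bR$-divisor $\Delta_Y$, and a $g$-ample $\bR$-Cartier divisor $H$. We require that over some dense open $C^\circ\subset C$ the family $(Y,\Delta_Y)$ comes from $\mM(C^\circ)$ and $H\sim_\bR-K_{Y/C}-\Delta_Y$. Its \emph{CM degree} is
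$$\CM(g,H):=\frac1v\Bigl((K_{Y/C}+\Delta_Y)\cdot H^d+\frac{d}{d+1}H^{d+1}\Bigr).$$
\end{definition}

We do not assume that $K_Y+\Delta_Y$ is $\bR$-Cartier. Adding multiples of fibers to $H$ does not change $\CM(g,H)$. For $g\in\mM(C)$ we have $\CM(g,H)=\CM(g)$. Since $M$ is proper, $C^\circ\to M$ extends to $\gamma:C\to M$.

\subsection{A volume inequality}

We recall two results of \cite[Theorems A and B]{BFJ09} for a smooth projective variety $W$ of dimension $d+1$. First, $\vol$ is $C^1$ on the big cone, and its derivative at $\alpha$ in the direction $\beta$ is $(d+1)\langle\alpha^d\rangle\cdot\beta$. Here $\langle\alpha^d\rangle$ is the positive intersection product, which equals $\alpha^d$ for nef $\alpha$. Second, for $\alpha$ big and rational and $S$ a prime divisor, $\langle\alpha^d\rangle\cdot S$ is the restricted volume $\vol_{W|S}(\alpha)$. In particular, $\langle\alpha^d\rangle$ is non-negative on effective divisors.

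\begin{proposition}\label{prop: volume}
Let $f:(X,\Delta)\to C$ belong to $\mM(C)$, and let $\kb$ be a divisor on $C$ such that $\widetilde L:=L+f^*\kb$ is ample. Let $p:W\to X$ be a resolution and $\Xi\subset C$ a finite set. For $t\in\Xi$, let $E_t$ be a component of $W_t$, of multiplicity $b_t$. Then for every effective $\bR$-divisor $\Gamma$ on $W$ supported over $\Xi$,
$$\vol(p^*\widetilde L+\Gamma)\leq\widetilde L^{d+1}+(d+1)v\sum_{t\in\Xi}\frac{A_{X,\Delta+X_t}(E_t)+\ord_{E_t}\Gamma}{b_t}.$$
\end{proposition}

\begin{proof}
By continuity we may assume that $\Gamma$ is a $\bQ$-divisor. Let $\Delta'$ be a close rational approximation of $\Delta$ and put $L':=-K_{X/C}-\Delta'+f^*\kb$. For large and sufficiently divisible $m$, consider
$$\mR:=f_*\mO_X(mL')\ \subset\ \mR':=(fp)_*\mO_W(mp^*L'+m\Gamma).$$
These bundles have the same rank $N_m$ and agree outside $\Xi$. Fix $t\in\Xi$ and a local parameter $z$ at $t$. Choose a basis $s_1,\dots,s_{N_m}$ of the stalk $\mR_t$ and integers $\ell_i\geq0$ such that the $z^{-\ell_i}s_i$ form a basis of $\mR'_t$. Then
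$$\ell_ib_t\leq\ord_{E_t}(s_i)+m\ord_{E_t}\Gamma .$$
The divisor $B:=\frac1{mN_m}\sum_i\{s_i=0\}$ restricts to an $m$-basis type divisor on $X_t$. Let $\delta_m$ be the infimum of the log canonical thresholds of such divisors on $(X_t,\Delta'_t)$, so that $\delta_m\to\delta(X_t,\Delta'_t)$ by \cite{BJ20}. By inversion of adjunction, $(X,\Delta'+X_t+\delta_mB)$ is lc near $X_t$. Hence
$$\frac{\operatorname{length}(\mR'_t/\mR_t)}{mN_m}=\frac{\sum_i\ell_i}{mN_m}\leq\frac{\delta_m^{-1}A_{X,\Delta'+X_t}(E_t)+\ord_{E_t}\Gamma}{b_t}.$$
Insert this in $h^0(\mR')\leq h^0(\mR)+\sum_t\operatorname{length}(\mR'_t/\mR_t)$, divide by $m^{d+1}/(d+1)!$, and let $m\to\infty$. Then let $\Delta'\to\Delta$. The inequality follows, since $\delta(X_t,\Delta'_t)\to\delta(X_t,\Delta_t)\geq1$ and $A_{X,\Delta+X_t}(E_t)\geq0$.
\end{proof}

\subsection{The minimizers}

\begin{theorem}\label{thm: min}
Every polarized model satisfies $\CM(g,H)\geq\deg\gamma^*\Lambda$. Equality holds if and only if $(Y,\Delta_Y)\to C$ is a family of K-semistable log Fano pairs.
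\end{theorem}

\begin{proof}
For a family of K-semistable log Fano pairs, equality holds by Theorem \ref{thm: stack}(4) and the definition of $\Lambda$. We prove the remaining assertions.

\medskip
\textbf{Step 1}. \textit{We reduce to the case where $\Delta_Y$ is horizontal, the fibers are reduced, and the family over $C^\circ$ extends to some $f:(X,\Delta)\to C$ in $\mM(C)$.}
Removing a vertical component of $\Delta_Y$ strictly decreases $\CM(g,H)$, so we may assume there is none. Choose a finite cover $C'\to C$, of degree $n$, over which an extension in $\mM$ exists and the normalized base change $\nu:Y'\to Y$ has reduced fibers. By the ramification formula, $K_{Y'/C'}=\nu^*(K_{Y/C}-R)$ with $R:=\sum_t(Y_t-(Y_t)_{\rm red})$. Thus the model $(Y',\nu^*\Delta_Y;\nu^*H)$ has CM degree $n(\CM(g,H)-R\cdot H^d/v)$. So the inequality for $Y'$ implies the inequality for $Y$, and equality for $Y$ forces $R=0$ and equality for $Y'$. If $R=0$, then $Y'=Y\times_CC'$. If moreover $Y'$ is a family of K-semistable log Fano pairs, then the fibers of $Y$ are integral. In that case $-K_{Y/C}-\Delta_Y$ is $\bR$-linearly equivalent to $H$ up to fibers, and $Y$ is such a family too.

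\medskip
\textbf{Step 2}. \textit{We prove the inequality.}
Choose compatible canonical divisors on $X$ and $Y$, and $\kb$ with $\widetilde L=L+f^*\kb$ ample. Up to $\bR$-linear equivalence,
$$H=-K_{Y/C}-\Delta_Y+g^*\kb+G$$
with $G$ vertical. Let $\Xi\subset C$ be a nonempty finite set outside which $G=0$ and the two families agree. For a common resolution $p:W\to X$, $q:W\to Y$, put $\Gamma:=q^*H-p^*\widetilde L$. It is supported over $\Xi$. After adding multiples of the fibers over $\Xi$ to $H$ and $G$, we may assume that $H$ is ample and $\Gamma\geq\sum_{t\in\Xi}W_t$. This remains true on all higher resolutions.

For $t\in\Xi$, let $g_t$ be the least coefficient of $G$ along a component of $Y_t$. Let $E_t\subset W$ be the strict transform of a component where it is attained. Since $E_t$ has multiplicity one,
$$A_{X,\Delta+X_t}(E_t)+\ord_{E_t}\Gamma=\ord_{E_t}(K_{W/C}+p^*L+\Gamma)=g_t .$$
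We have $\deg\gamma^*\Lambda=\CM(f)=\deg\kb-\frac{\widetilde L^{d+1}}{(d+1)v}$. Therefore
$$\CM(g,H)-\deg\gamma^*\Lambda=\Bigl(\frac{G\cdot H^d}{v}-\sum_{t\in\Xi}g_t\Bigr)+\Bigl(\sum_{t\in\Xi}g_t-\frac{H^{d+1}-\widetilde L^{d+1}}{(d+1)v}\Bigr).$$
The first bracket is non-negative because $G\geq\sum g_tY_t$. The second is non-negative by Proposition \ref{prop: volume}.

\medskip
\textbf{Step 3}. \textit{Assuming equality, we show that all fibers are log Fano pairs.}
Both brackets vanish. The first gives $G=\sum g_tY_t$, so $-K_{Y/C}-\Delta_Y$ is $\bR$-Cartier and $g$-ample. Fix $t\in\Xi$. Let $E$ be a component of $W_t$ of multiplicity $b$, on any sufficiently high common resolution. Then
$$A_{X,\Delta+X_t}(E)+\ord_E\Gamma=A_{Y,\Delta_Y+Y_t}(E)+bg_t .$$
Apply Proposition \ref{prop: volume} with $E$ in place of $E_t$, and use that the second bracket vanishes. We get
\begin{equation}\label{eq: var}
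\vol(q^*H+\Theta)\leq H^{d+1}+(d+1)v\,\frac{A_{Y,\Delta_Y+Y_t}(E)+\ord_E\Theta}{b}
\end{equation}
for every $\bR$-divisor $\Theta$ supported on $W_t$ with $\Gamma+\Theta\geq0$.

Taking $\Theta=0$ gives $A_{Y,\Delta_Y+Y_t}(E)\geq0$. Suppose $A_{Y,\Delta_Y+Y_t}(E)=0$, as happens for every component of $Y_t$. Take $\Theta=-xE$ with $x>0$ small and differentiate at $x=0$. This gives $(q^*H)^d\cdot bE\geq v=(q^*H)^d\cdot W_t$. As $H$ is ample, $E$ is not $q$-exceptional and $q(E)$ is the only component of $Y_t$. Divisors dominating $C$ have positive log discrepancy, because the general fiber is klt. So $(Y,\Delta_Y+Y_t)$ is plt near $Y_t$. By adjunction, $Y_t$ is normal and the fiber $(Y_t,\Delta_{Y,t})$ is log Fano.

\medskip
\textbf{Step 4}. \textit{We show that $(Y_t,\Delta_{Y,t})$ is K-semistable.}
Let $E_0$ be a prime divisor over $Y_t$ and put $a:=A_{Y_t,\Delta_{Y,t}}(E_0)$. Choose $W$ to be a log resolution of $(Y,\Delta_Y+Y_t)$ such that $E_0$ is a divisor on the strict transform $S$ of $Y_t$. At the generic point of $E_0$, choose parameters $z,y$ on $W$ such that $S=\{z=0\}$ and the crepant pullback of $\Delta_Y+Y_t$ is $S+(1-a)\{y=0\}$. For $n\geq1$, let $E_n$ be the divisor given by the monomial valuation with weights $(n,1)$ in $(z,y)$. Then
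\begin{equation}\label{eq: En}
A_{Y,\Delta_Y+Y_t}(E_n)=a,\qquad\ord_{E_n}(h)\geq\min\{n,\ord_{E_0}(h|_S)\}\quad\text{for }h\in\mO_{W,E_0}.
\end{equation}
Let $q_n:W_n\to Y$ be a resolution dominating $W$ and containing $E_n$. Let $S_n\subset W_n$ be the strict transform of $S$ and $b_n:=\ord_{E_n}(Y_t)$. Put
$$\Theta_n:=\frac1{b_n}q_n^*Y_t-E_n,\qquad\varphi_n(x):=\langle(q_n^*H+x\Theta_n)^d\rangle\cdot S_n\quad(x\geq0).$$
We have $\Theta_n\geq S_n/b_n$, so $\frac{d}{dx}\vol(q_n^*H+x\Theta_n)\geq\frac{d+1}{b_n}\varphi_n(x)\geq0$. Since $\ord_{E_n}\Theta_n=0$, \eqref{eq: var} and \eqref{eq: En} give
\begin{equation}\label{eq: integral}
\int_0^\infty\varphi_n(x)\,dx\leq va .
\end{equation}

We claim that for $0<x<T_{Y_t,\Delta_{Y,t}}(E_0)$,
\begin{equation}\label{eq: liminf}
\liminf_{n\to\infty}\varphi_n(x)\geq\vol(q^*H|_S-xE_0).
\end{equation}
Let $\beta$ be a positive number smaller than the right hand side. Choose an ample $\bQ$-divisor $H'$ on $Y$ with $H-H'$ ample, and a rational $x'>x$, such that $\vol(q^*H'|_S-x'E_0)>\beta$. For large and sufficiently divisible $m$, consider
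$$V:=H^0(S,m(q^*H'|_S-x'E_0))\subset H^0(Y_t,mH'|_{Y_t}),$$
and let $V^j$ be the span of the products of $j$ elements of $V$. By Fujita approximation \cite[Theorem 3.3]{LM09}, we can fix $m$ with $\lim_{j}\frac{\dim V^j}{(jm)^d/d!}\geq\beta$. By Serre vanishing, we may also assume that every element of $V$ lifts to $H^0(Y,mH')$. For $n\geq mx'$, these lifts vanish to order at least $mx'$ along $E_n$, by \eqref{eq: En}. Taking their products shows that
$$\vol_{W_n|S_n}(q_n^*H'-x'E_n)\geq\beta .$$
Now
$$q_n^*H+x\Theta_n=(q_n^*H'-x'E_n)+q_n^*\bigl(H-H'+\tfrac x{b_n}Y_t\bigr)+(x'-x)E_n .$$
The restricted volume along $S_n$ does not decrease when we add the pullback of an ample $\bQ$-divisor or a non-negative rational multiple of $E_n$. Approximating the last two terms by such divisors, we get $\varphi_n(x)\geq\beta$ for all $n\geq mx'$. This proves \eqref{eq: liminf}.

By Fatou's lemma, \eqref{eq: integral} and \eqref{eq: liminf} give $S_{Y_t,\Delta_{Y,t}}(E_0)\leq a$. Since $E_0$ is arbitrary, the fiber is K-semistable.
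\end{proof}

\begin{corollary}\label{cor: tc}
A log Fano pair $(X,\Delta)$ is K-semistable if and only if $\Fut(\mX,\Delta_\tc;\mL)\geq0$ for every test configuration of $(X,\Delta;-K_X-\Delta)$. In this case the invariant vanishes exactly for the special test configurations with K-semistable central fiber. In particular, a K-semistable pair is K-polystable if and only if the invariant vanishes only for test configurations of product type.
\end{corollary}

\begin{proof}
If $\Fut\geq0$ for all special test configurations, then $(X,\Delta)$ is K-semistable by \cite[Theorem 3.2]{LZa}, or by \cite{LX14} in the rational case. Conversely, let $(X,\Delta)$ be K-semistable, so that it lies in $\mM(\bC)$ for suitable $d,v,\fa$. The compactification of a test configuration is a polarized model over $\bP^1$ with $\gamma$ constant. Its CM degree is the generalized Futaki invariant of \cite[Definition 2.7]{LZa}. Now apply Theorem \ref{thm: min}.
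\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[Alp13]{Alp13} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\bibitem[Aps26]{Aps26} D. Apsley, \emph{Positivity of the CM line bundle on weighted K-moduli spaces}, arXiv:2612.37453.

\bibitem[Ber16]{Ber16} R. Berman, \emph{K-polystability of $\bQ$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. 203 (2016).

\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).

\bibitem[BX19]{BX19} H. Blum and C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[BFJ09]{BFJ09} S. Boucksom, C. Favre and M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

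\bibitem[CP21]{CP21} G. Codogni and Zs. Patakfalvi, \emph{Positivity of the CM line bundle for families of K-stable klt Fano varieties}, Invent. Math. 223 (2021).

\bibitem[Fre26]{Fre26} G. Frey, \emph{A Yau--Tian--Donaldson correspondence for degenerations of Fano varieties}, arXiv:2610.39996.

\bibitem[Fno17a]{Fno17a} O. Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs 35, 2017.

\bibitem[Fno17b]{Fno17b} O. Fujino, \emph{Notes on the weak positivity theorems}, Adv. Stud. Pure Math. 75 (2017).

\bibitem[FM23]{FM23} O. Fujino and K. Miyamoto, \emph{Nakai--Moishezon ampleness criterion for real line bundles}, Math. Ann. 385 (2023), arXiv:2101.00806.

\bibitem[Fuj17]{Fuj17} K. Fujita, \emph{Openness results for uniform K-stability}, arXiv:1709.08209.

\bibitem[Kol90]{Kol90} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990).

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

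\bibitem[LM09]{LM09} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[LX14]{LX14} C. Li and C. Xu, \emph{Special test configuration and K-stability of Fano varieties}, Ann. of Math. 180 (2014).

\bibitem[LXZ22]{LXZ22} Y. Liu, C. Xu and Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022).

\bibitem[LZa]{LZa} Y. Liu and C. Zhou, \emph{K-moduli with real coefficients}, arXiv preprint, December 2024.

\bibitem[LZb]{LZb} Y. Liu and C. Zhou, \emph{Non-proportional wall crossing for K-stability}, arXiv:2412.15725.

\bibitem[Pos22]{Pos22} Q. Posva, \emph{Positivity of the CM line bundle for K-stable log Fanos}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[XZ20]{XZ20} C. Xu and Z. Zhuang, \emph{On positivity of the CM line bundle on K-moduli spaces}, Ann. of Math. 192 (2020).

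\bibitem[Zha96]{Zha96} S. Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. 104 (1996).

\bibitem[ZZ19]{ZZ19} C. Zhou and Z. Zhuang, \emph{Some criteria for uniform K-stability}, arXiv:1907.05293.

\end{thebibliography}

\end{document}
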